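\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Coarsening in slabs of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which of the slabs $\Z^d\times\{0,\ldots,k-1\}$, $d\geq 1$, $k\geq 2$, fixate under zero-temperature Ising Glauber dynamics started from independent spins. This extends the classification of Damron, Kogan, Newman and Sidoravicius for $d=2$. With free boundary conditions, all sites fixate if and only if $d=1$ or $k=2$. With periodic boundary conditions, all sites fixate if and only if $d=1$ or $d+k\leq 5$. For $\Z^d$ itself, where the question remains open, we rule out fast fixation: from the symmetric initial state, either every site flips infinitely often, or the probability that the first flip at the origin occurs at a finite time later than $t$ is not $O(t^{-\alpha})$ for any $\alpha>d-1$.
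\end{abstract}

\section{Introduction}

In the coarsening model, each vertex of a graph carries a spin $\pm1$ which repeatedly adopts the majority value among its neighbors, with ties settled by a fair coin. The initial spins are independent and equal $+1$ with probability $p$. The basic question is whether a spin eventually stops flipping. For $p=1/2$ no spin does so on $\Z$ \cite{A83} or on $\Z^2$ \cite{NNS00}. On $\Z^d$ with $d\geq3$ the answer is unknown, although simulations \cite{S94} suggest that in high dimensions a positive fraction of the spins never flip. If $d\geq 2$ and $p$ is close to $1$, all spins fixate at $+1$ \cite{FSS02}, and the bias needed for this tends to zero as $d\to\infty$ \cite{M11}.

Damron, Kogan, Newman and Sidoravicius \cite{DKNS13a,DKNS13b} answered the question for the slabs $\Z^2\times\{0,\ldots,k-1\}$, $k\geq2$. They proved that, for every $p\in(0,1)$, all sites fixate exactly when $k=2$ if the boundary conditions are free, and exactly when $k\in\{2,3\}$ if they are periodic. More recently, De Santis and Lelli \cite{DL23} studied planar quasi-transitive graphs, and De Santis \cite{D26} gave an algorithm that decides the question for any given one-dimensional quasi-transitive graph.

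Here we classify the slabs over $\Z^d$ for every $d$. With periodic boundary conditions the critical thickness depends on the dimension: it drops from three to two at $d=3$, and for $d\geq4$ no periodic slab fixates. The bootstrap percolation estimate that we use for $d=3$ tolerates long-range dependence, and for this reason it also gives information about $\Z^d$ itself.

\subsection{The model and definitions}

Put $K=\{0,\ldots,k-1\}$. The slab $S_{d,k}$ is $\Z^d\times K$ with its nearest neighbor edges; this is the case of free boundary conditions. For periodic boundary conditions ($k\geq2$) we add an edge from $(x,k-1)$ to $(x,0)$ for each $x$. When $k=2$ this doubles an edge, and neighbors are always counted with multiplicity. We call $\{x\}\times K$ the \emph{column} over $x$, and edges within a column \emph{vertical}. The other edges are \emph{horizontal}.

Fix $p\in(0,1)$. The spins $\sigma_v(0)$ are independent and equal $+1$ with probability $p$. Every site has its own rate one Poisson clock, and every ring carries an independent fair $\pm1$ coin. When its clock rings, a site takes the majority value of its neighbors, or the value of the coin if there is a tie. We write $\PP$ for the law of the initial spins, clocks and coins. A site \emph{fixates} if it flips finitely often, and the slab \emph{fixates} if almost surely all of its sites do.

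In a given configuration, a flip at $v$ is \emph{allowed} if at least half of the neighbors of $v$ disagree with $v$. It is \emph{lowering} if more than half do. A set of sites is \emph{stable} if each of its sites has more than half of its neighbors in the set. Once a stable set has constant spin, it keeps that spin forever. For $k\geq2$ every site has a vertical neighbor, so
\begin{equation}\label{eq: stable}
U\times K \text{ is stable if every point of } U\subset\Z^d \text{ has at least } d \text{ neighbors in } U\ .
\end{equation}

\section{Main results}

Our first theorem lists the slabs that fixate, and is proved in Section~\ref{sec: fixation}. Its main case is the periodic slab $S_{3,2}$. The case $d=2$ is quoted from \cite{DKNS13a,DKNS13b}, the free slabs of thickness two are covered by \cite{NNS00}, and the case $d=1$ is elementary.

\begin{thm}\label{thm: fixation}
Let $d\geq1$, $k\geq2$ and $p\in(0,1)$. With free boundary conditions, $S_{d,k}$ fixates if $d=1$ or $k=2$. With periodic boundary conditions, $S_{d,k}$ fixates if $d=1$ or $d+k\leq5$.
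\end{thm}

The second theorem says that this list is complete. Again the case $d=2$ is from \cite{DKNS13a,DKNS13b}; all $d\geq3$ are treated in Section~\ref{sec: traps}.

\begin{thm}\label{thm: nonfixation}
Let $d\geq2$, $k\geq2$ and $p\in(0,1)$. Suppose that the boundary conditions are free and $k\geq3$, or that they are periodic and $d+k\geq6$. Then $S_{d,k}$ does not fixate. Almost surely, the sites that fixate and the sites that do not both have positive density.
\end{thm}

The only thickness left out is $k=1$, which is the lattice $\Z^d$. We do not decide whether its sites fixate when $p=1/2$ and $d\geq3$. What we prove, in Section~\ref{sec: lattice}, is that fixation without consensus would have to be slow. The statement involves the persistence probability
\[
\theta(t)=\PP\big(\sigma_0(s)=+1\text{ for all }s\leq t\big)\ ,\qquad \theta(\infty)=\lim_{t\to\infty}\theta(t)\ .
\]

\begin{thm}\label{thm: lattice}
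Consider $\Z^d$ with $d\geq2$ and $p\in(0,1)$. If the probability that the origin fixates at $+1$ is neither $0$ nor $1$, then $\theta(\infty)>0$ and
\begin{equation}\label{eq: slow}
\limsup_{t\to\infty}\ t^{\alpha}\,\big(\theta(t)-\theta(\infty)\big)=\infty\quad\text{for every }\alpha>d-1\ .
\end{equation}
In particular, for $p=1/2$, either almost surely every site flips infinitely often or \eqref{eq: slow} holds. In both cases, the probability that the origin flips after time $t$ is not $O(t^{-\alpha})$ for any $\alpha>d-1$.
\end{thm}

By contrast, the approach to consensus for $p$ near $1$ is at least stretched exponentially fast \cite{FSS02}.

\section{Proof of Theorem~\ref{thm: fixation}}\label{sec: fixation}

We rely on two known facts. The first is due to Nanda, Newman and Stein \cite{NNS00}: almost surely, each site makes only finitely many lowering flips. (By translation invariance, the expected number of such flips in a column is at most the total decrease in the expected number of disagreeing edges per column.) In the free slab $S_{d,2}$ all degrees are odd, so every flip is lowering and the slab fixates.

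The second is a consequence of the strong Markov property, used in the same way in \cite{DKNS13a}. We call it the \emph{recurrence principle}. Let $A$ be a cylinder set of configurations, and suppose that some event in the time interval $[0,1]$ has probability at least $c>0$ from every starting point in $A$. Then, almost surely, if $\sigma(t)\in A$ for arbitrarily large $t$, time shifts of this event occur at arbitrarily large times.

These facts reduce fixation to a deterministic question. Call a configuration \emph{relaxed} if no finite sequence of allowed flips starting from it contains a lowering flip. Define
\begin{equation}\label{eq: seeds}
Z=\big\{x\in\Z^d:\ \sigma(0)\equiv+1\text{ on }(x+\{0,1\}^d)\times K\big\}\ ,
\end{equation}
and let $\cR$ be the set of relaxed configurations that equal $+1$ on $(Z+\{0,1\}^d)\times K$. By \eqref{eq: stable}, an allowed flip takes an element of $\cR$ to an element of $\cR$. Such a flip breaks a tie, so its reversal is also allowed.

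\begin{lma}\label{lma: relaxed}
If almost surely no element of $\cR$ has an allowed flip, then the slab fixates.
\end{lma}
\begin{proof}
Given sites $v_1,\ldots,v_m$, let $A$ be the cylinder set of configurations from which successive flips at $v_1,\ldots,v_m$ are allowed and the last one is lowering. From any configuration in $A$, the dynamics performs these flips in unit time with probability bounded away from zero. By the two facts above, almost surely $\sigma(t)\notin A$ for all large $t$. There are countably many such sets $A$ and they are open. So almost surely every limit point of $\sigma(t)$ as $t\to\infty$ is relaxed, and by \eqref{eq: stable} it belongs to $\cR$. If $v$ flips infinitely often, compactness gives a limit point in which a flip at $v$ is allowed.
\end{proof}

It remains to check the hypothesis of Lemma~\ref{lma: relaxed} for $d=1$ and for the periodic slab $S_{3,2}$.

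\subsection{The case $d=1$}

Almost surely $Z$ is unbounded in both directions. Suppose that some element of $\cR$ has an allowed flip at $v$. Choose blocks $\{x,x+1\}\times K$ with $x\in Z$ on both sides of $v$, and let $\Lambda$ be the finite set of sites between them. Perform allowed flips from $-1$ to $+1$ in $\Lambda$ until none is left. The resulting configuration still has an allowed flip at some $w\in\Lambda$: the reversal of the last flip, or the flip at $v$ if we performed none. The spin at $w$ must be $+1$.

Let $C$ be the plus component of $w$ in the union of $\Lambda$ and the two blocks. Degrees are at most $4$, so no minus site of $\Lambda$ has two plus neighbors. Thus if $C$ contains three corners of a unit square, it contains the fourth. Any path in $C$ can therefore be rearranged so that its horizontal steps come first. It follows that $C=I\times J$, where $I$ is an interval and $J\subset K$ is connected.

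If $J=K$ and $|I|\geq2$, then $C$ is stable, which is impossible because $w$ can flip. Otherwise $C$ misses the two blocks, so all of its outside neighbors are minus, and it can be erased by allowed flips. Indeed, if $|I|=1$, each of its sites has two horizontal minus neighbors. If $J\neq K$, take an end $j$ of $J$ that has a neighbor outside $J$, erase $I\times\{j\}$ from left to right, and repeat. Erasing $C$ reduces the number of disagreeing edges, so one of these flips is lowering. This contradicts the definition of $\cR$.

\subsection{The periodic slab $S_{3,2}$}

Let $B_n=\{-n,\ldots,n\}^d$. A set $Z\subset\Z^d$ \emph{spans} $B_n$ if the points of $B_n\setminus Z$ can be listed so that each has at least $d$ neighbors in $B_n$ that lie in $Z$ or come earlier in the list. The next lemma is a version for dependent sets of the bootstrap percolation theorems of van Enter \cite{VE87} and Schonmann \cite{Sch92}. We prove it in Section~\ref{sec: spanning}.

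\begin{lma}\label{lma: spanning}
Let $d\geq2$ and $\alpha>d-1$, and let $Z$ be a random subset of $\Z^d$ with the following properties.
\begin{enumerate}[(i)]
\item For some $\rho>0$, $\PP(x\in Z)\geq\rho$ for all $x$.
\item Any two events that are increasing in $Z$ and depend on finitely many points are nonnegatively correlated.
\item There are events $E^r_x$, for $x\in\Z^d$ and integers $r\geq1$, and a constant $C$ such that $\PP(E^r_x\,\triangle\,\{x\in Z\})\leq Cr^{-\alpha}$. Moreover, the families $(E^r_x)_{x\in U_i}$ are independent whenever the sets $U_i$ are at mutual $\ell^\infty$ distance greater than $2r$.
\end{enumerate}
Then $\PP(Z\text{ does not span }B_n)=O(n^{-\beta})$ for every $\beta<\alpha-d+1$.
\end{lma}

Now let $d=3$ and $k=2$, with periodic boundary conditions. The set $Z$ in \eqref{eq: seeds} satisfies these hypotheses for every $\alpha$, with $E_x^r=\{x\in Z\}$; property (ii) is Harris' inequality. Also, a segment of $m$ points misses $Z$ with probability exponentially small in $m$. By the Borel--Cantelli lemma, almost surely the following hold for all large $n$:
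\begin{gather}
Z\text{ spans }B_n\ ,\label{eq: span}\\
Z\text{ meets every axis-parallel segment in }B_n\text{ that has at least }\sqrt n\text{ points}\ .\label{eq: segment}
\end{gather}
Fix such a $Z$. The rest of the argument is deterministic.

As in \cite{DKNS13a}, a column is called plus, minus or \emph{grey} according to whether its two spins are both $+1$, both $-1$, or different. For $\eta\in\cR$, consider the grey columns of one kind,
\[
G=G(\eta)=\{x\in\Z^3:\ \eta_{(x,1)}=+1,\ \eta_{(x,0)}=-1\}\ .
\]
For $x\in G$, let $a(x)$ be the number of neighbors $y$ of $x$ in $\Z^3$ with $\eta_{(y,0)}=+1$, let $b(x)$ be the number with $\eta_{(y,1)}=-1$, and let $\deg_G(x)$ be the number in $G$. The site $(x,0)$ disagrees with $2+a(x)$ of its $8$ neighbors, and $(x,1)$ disagrees with $2+b(x)$. No lowering flip is available, and each neighbor outside $G$ contributes to $a(x)$ or to $b(x)$. Therefore
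\begin{equation}\label{eq: ab}
a(x)\leq2\ ,\qquad b(x)\leq 2\ ,\qquad a(x)+b(x)\geq6-\deg_G(x)\ .
\end{equation}
If $a(x)=2$, an allowed flip makes the column plus. If $b(x)=2$, an allowed flip makes it minus. In particular, whenever $\deg_G(x)\leq3$, an allowed flip removes $x$ from $G$.

This lets us \emph{clear} $B_n$ for large $n$. Go through the points of $G\cap B_n$ in the order given by \eqref{eq: span}, noting that $G\cap Z=\emptyset$. When a point's turn comes, at least three of its neighbors are outside the current set $G$, so we can remove it. All the intermediate configurations lie in $\cR$.

\begin{lma}\label{lma: degree}
For every $\eta\in\cR$ and $x\in G(\eta)$, we have $\deg_G(x)\geq3$.
\end{lma}
\begin{proof}
If not, \eqref{eq: ab} gives $\deg_G(x)=2$ and $a(x)=b(x)=2$. The column over $x$ can then be made plus or minus, which gives two configurations $\eta^+,\eta^-\in\cR$. We clear $B_n$ in both at once, in the same order. At every stage the two configurations will agree except over a set $D$, where the columns are plus in the first and minus in the second. At the start $D=\{x\}$.

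Let $y$ be the next point to be removed, and let $m$ be its number of neighbors in $D$. If $m=0$, we make the same flip in both configurations. Suppose $m\geq1$, and write $a^\pm,b^\pm$ for the values of $a(y),b(y)$ in the two configurations. Then
\[
a^+=a^-+m\ ,\qquad b^-=b^++m\ ,\qquad a^\pm+b^\pm\geq3\ ,
\]
and all four values are at most $2$. The only possibility is
\[
m=1\ ,\qquad (a^+,b^+)=(2,1)\ ,\qquad (a^-,b^-)=(1,2)\ .
\]
We make the column over $y$ plus in the first configuration and minus in the second, and add $y$ to $D$. By \eqref{eq: ab}, $y$ has three neighbors that are still in $G$. Each of them, if it lies in $B_n$, will join $D$ when its turn comes.

Since $m=1$ at every addition, each point of $D\setminus\{x\}$ has exactly one neighbor that joined $D$ before it, which we call its parent. This makes $D$ a tree rooted at $x$, in which every point of $D\cap B_{n-1}$ has at least two children. So if $n\geq\|x\|_\infty+r$, there are at least $2^r$ points of $\Z^3$ within distance $r$ of $x$. This is false for large $r$.
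\end{proof}

\begin{lma}\label{lma: nogrey}
No element of $\cR$ has a grey column.
\end{lma}
\begin{proof}
The set $\cR$ is invariant under exchanging the two levels, so it is enough to show that $G=G(\eta)$ is empty for $\eta\in\cR$. Let $V_n=|G\cap B_n|$. Among the edges of $\Z^3$ with an endpoint in $G\cap B_n$, let $I_n$, $O_n$ and $P_n$ count those whose other endpoint lies in $G\cap B_n$, in $G\setminus B_n$ and outside $G$, respectively. Summing degrees,
\[
2I_n+O_n+P_n=6V_n\ .
\]
Take $n$ large and clear $B_n$. Lemma~\ref{lma: degree} applies to every intermediate configuration, so each point has exactly three neighbors in the current set $G$ when it is removed. Counting each edge of $G$ at the first removal of one of its endpoints, we get $I_n+O_n=3V_n$. Hence $P_n=O_n$. A point outside $B_n$ has at most one neighbor in $B_n$, so
\[
P_n=O_n\leq V_{n+1}-V_n\ .
\]

Next, split $G\cap B_n$ into maximal segments parallel to the first axis. By \eqref{eq: segment}, each has fewer than $\sqrt n$ points, and so one of its ends is adjacent to $B_n\setminus G$. This gives $P_n\geq V_n/\sqrt n$. We conclude that $V_{n+1}\geq(1+n^{-1/2})V_n$ for all large $n$. Since $V_n\leq(2n+1)^3$, this forces $G=\emptyset$.
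\end{proof}

Any flip in a configuration without grey columns creates one. As $\cR$ is closed under allowed flips, Lemma~\ref{lma: nogrey} shows that no element of $\cR$ has an allowed flip. By Lemma~\ref{lma: relaxed}, the slab fixates.

\subsection{Proof of Lemma~\ref{lma: spanning}}\label{sec: spanning}

We follow Schonmann's induction on the dimension \cite{Sch92}, in which a box grows one face at a time. To make use of (iii), we also keep track of how many points have to be inspected.

A \emph{$j$-box of size $n\geq2$} is a product of $d$ integer intervals, of which $d-j$ are single points and the other $j$ have $n$ or $n+1$ points, the shortest of these having $n$. It is a \emph{$j$-cube} if these $j$ sides are equal. Spanning is defined for a $j$-box as for $B_n$, with $j$ neighbors required in place of $d$. We prove the following statement for $j=1,\ldots,d$. The case $j=d$ is the lemma.

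\medskip\noindent
$(H_j)$ \emph{For every $\epsilon>0$ there is $C$ such that each $j$-box $B$ of size $n$ has an increasing event $A(B)$ which implies that $Z$ spans $B$, depends on at most $Cn^{j-1+\epsilon}$ points, all in $B$, and fails with probability at most $Cn^{j-1-\alpha+\epsilon}$.}
\medskip

Only large $n$ matter, since for bounded $n$ we may take $A(B)=\{B\subset Z\}$. Fix $j$, and assume $(H_{j-1})$ if $j\geq2$. Take $\delta\in(0,1)$ so small that $\gamma=\alpha-j+1-\delta>0$. Below, the constants $c,C>0$ do not depend on the sizes of the boxes. For a $j$-cube $Q$ of large size $m$ inside a $j$-box $B$ of size $n$, we first construct two increasing events.
\begin{enumerate}[(a)]
\item An event $A(Q,B)$ on which $Z$ spans $B$ provided that it spans $Q$. It depends on at most $Cn^{j-1+\delta}$ points of $B$ and fails with probability at most $Cm^{-\gamma}$.
\item An event $D(Q)$ on which $Z$ spans $Q$. It depends on at most $Cm^{j-1+\delta}$ points of $Q$ and has probability at least $c$.
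\end{enumerate}

A $1$-box is spanned as soon as it meets $Z$. So for $j=1$ we let $A(Q,B)$ be the sure event and $D(Q)$ the event that a chosen point of $Q$ lies in $Z$.

For $j\geq2$, enlarge $Q$ to $B$ one face at a time, always lengthening a shortest side among those that have not reached their full length. The intermediate boxes are $j$-boxes. While their size is $s$, at most $j$ faces are added, and these are $(j-1)$-boxes of size $s$ or $s+1$. Each point of a new face has a neighbor in the previous box. Hence if $Z$ spans the previous box and the face, it spans their union. Let $A(Q,B)$ be the intersection, over the added faces $F$, of the events $A(F)$ given by $(H_{j-1})$ with $\epsilon=\delta$. It depends on at most $Cn^{j-1+\delta}$ points and fails with probability at most
\[
C\sum_{s\geq m}s^{j-2-\alpha+\delta}\leq Cm^{-\gamma}\ .
\]
This proves (a). Fix $m_0$ for which this bound is at most $1/2$. For $m\geq m_0$, choose a $j$-cube $Q_0\subset Q$ of size $m_0$ and put $D(Q)=\{Q_0\subset Z\}\cap A(Q_0,Q)$. By (i) and (ii), $\PP(D(Q))\geq\rho^{m_0^j}/2$, which proves (b).

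Now let $m=\lceil n^{1-\delta}\rceil$ and $M=\lfloor n/(4m)\rfloor$. Choose $j$-cubes $Q_1,\ldots,Q_M\subset B$ of size $m$ at mutual distance greater than $2m$, and set
\[
A(B)=\bigg(\bigcup_{i=1}^M D(Q_i)\bigg)\cap\bigcap_{i=1}^M A(Q_i,B)\ .
\]
This event is increasing, implies that $Z$ spans $B$, and depends on at most $Cn^{j-1+2\delta}$ points. Replace $\{x\in Z\}$ by $E_x^m$ at every point $x$ on which $D(Q_i)$ depends. By (iii), the resulting $M$ events are independent, and the $i$-th differs from $D(Q_i)$ with probability at most $Cm^{j-1+\delta-\alpha}=Cm^{-\gamma}$. So for large $n$,
\[
\PP(A(B)^c)\leq(1-c/2)^M+CMm^{-\gamma}\leq Cn^{j-1-\alpha+(2+\alpha)\delta}\ .
\]
Since $\delta$ can be taken arbitrarily small, $(H_j)$ follows. This completes the proofs of Lemma~\ref{lma: spanning} and Theorem~\ref{thm: fixation}.

\section{Proof of Theorem~\ref{thm: nonfixation}}\label{sec: traps}

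The columns over the set $Z$ in \eqref{eq: seeds} never flip, so the fixating sites have positive density. To produce sites that do not fixate, we use a finite pattern in the initial state.

A \emph{trap} is a triple $(A_+,A_-,X)$ of disjoint finite sets of sites, with $X\neq\emptyset$, such that for each sign $s\in\{+,-\}$,
\begin{enumerate}
\item $A_s$ is stable, and
\item $X$ can be listed so that each of its sites has at least half of its neighbors in $A_s$ or earlier in the list.
\end{enumerate}
If the initial spins are $+1$ on $A_+$ and $-1$ on $A_-$, then they never change there. Whatever the other spins are, updating $X$ in the appropriate order with favorable coins makes it all plus, or all minus. By the recurrence principle, every site of $X$ then flips infinitely often. Translates of this initial pattern almost surely occur with positive density. So it is enough to find a trap in each slab of the theorem with $d\geq3$.

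\begin{lma}\label{lma: lift}
If $S_{d,k}$ has a trap, then so does $S_{d+1,k}$ with the same boundary conditions.
\end{lma}
\begin{proof}
Identify $S_{d+1,k}$ with $S_{d,k}\times\Z$, and choose $n\geq1$ with $X\subset B_n\times K$. Define
\begin{align*}
A_+'&=\big(A_+\times\{0,1\}\big)\cup\big(B_n\times K\times\{2,3\}\big)\ ,\\
A_-'&=\big(A_-\times\{0,1\}\big)\cup\big(B_n\times K\times\{-2,-1\}\big)\ ,
\end{align*}
and $X'=X\times\{0,1\}$. Every degree has increased by two, and each site of $A_\pm\times\{0,1\}$ has gained a neighbor in its own set. Together with \eqref{eq: stable}, this shows that $A_\pm'$ are stable. For the plus sign, list $X\times\{1\}$ and then $X\times\{0\}$, each in the original order. Each site has gained a neighbor that lies in $A_+'$ or comes earlier. For the minus sign, start with $X\times\{0\}$.
\end{proof}

We are left with $S_{3,k}$ for $k\geq3$, with either boundary condition, and the periodic slab $S_{4,2}$. As in \cite{DKNS13a}, we freeze the two sides of a layer so that the layer evolves like a lattice of lower dimension. That lattice will be $\Z^3$, where there is room for three plus rods and three minus rods to pass by the six faces of a cube without meeting. Both traps are built from the following subsets of $\Z^3$.

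For $b\in\Z^3$, let $[b]=2b+\{0,1\}^3$, and for $U\subset\Z^3$ let $[U]=\bigcup_{b\in U}[b]$. Write $u_1,u_2,u_3$ for the unit vectors. A point of $[b]$ has three neighbors in $[b]$ and, for each $i$, one neighbor in $[b+u_i]\cup[b-u_i]$. With $*$ standing for a coordinate that runs over $\Z$, define two disjoint unions of lines,
\begin{align*}
L_+&=(1,*,0)\cup(0,1,*)\cup(*,0,1)\cup\bigcup_{i,j\in\{-2,2\}}(*,i,j)\ ,\\
L_-&=(-1,*,0)\cup(0,-1,*)\cup(*,0,-1)\ .
\end{align*}
Neither contains the origin. Let $Q=\{-2,\ldots,2\}^3$, and let $\partial Q$ be the set of points outside $Q$ with a neighbor in $Q$. Give $b\in\partial Q$ the sign $s$ if $b\in L_s$. Give every other $b\in\partial Q$ the sign $+$ if $|b_1|=3$, and the sign $-$ if not. Set
\[
V=[Q]\ ,\qquad R_s=[L_s\cap Q]\ ,\qquad W_s=[\{b\in\partial Q: b\text{ has sign }s\}]\ ,
\]
and for $x\in V$ let $n_s(x)$ be the number of neighbors of $x$ in $W_s$.

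\begin{lma}\label{lma: rods}
These sets have the following properties, for each sign $s$.
\begin{enumerate}[(a)]
\item For $x\in V$ we have $n_+(x)\leq1$ and $n_-(x)\leq2$. If $n_-(x)=2$, then $x\in R_+$.
\item Each point of $R_s$ has at least four neighbors in $R_s\cup W_s$.
\item The points of $[0]$ can be listed so that each has three neighbors that lie in $R_s$ or come earlier.
\end{enumerate}
\end{lma}
\begin{proof}
In (a) we may assume that $x\in[b]$ has at least two neighbors outside $V$. Then two coordinates of $b$ have absolute value $2$, so no neighbor of $b$ in $\partial Q$ lies on one of the six lines through the points $\pm u_i$. Such a neighbor therefore has sign $+$ if it is $b\pm u_1$, and sign $-$ otherwise. This gives the two bounds. If $n_-(x)=2$, then $|b_2|=|b_3|=2$, so $b\in L_+$.

For (b), count the three neighbors in the same block and the one in the adjacent block along the line. For (c), note that $u_i\in L_+$ and $-u_i\in L_-$. If $[0]$ is listed by decreasing coordinate sum, each $x+u_i$ lies in $R_+$ or comes before $x$. The reverse order works for $R_-$.
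\end{proof}

\subsection{A trap in $S_{3,k}$ for $k\geq3$}

With either boundary condition, take $X=[0]\times\{1\}$ and
\begin{align*}
A_+&=(W_+\times K)\cup(R_+\times\{1\})\cup(V\times\{0\})\ ,\\
A_-&=(W_-\times K)\cup(R_-\times\{1\})\cup(V\times\{2,\ldots,k-1\})\ .
\end{align*}
The sets $W_s\times K$ are stable by \eqref{eq: stable}. Degrees are at most $8$, so for the other sites it is enough to find five neighbors in the same set. We use Lemma~\ref{lma: rods}.
\begin{itemize}
\item A site $(x,0)$ with $x\in V$ has $6-n_-(x)\geq4$ horizontal neighbors in $A_+$. If it has only four, then $x\in R_+$ by (a), and $(x,1)$ is a fifth.
\item A site $(x,j)$ with $x\in V$ and $j\geq2$ has $6-n_+(x)\geq5$ horizontal neighbors in $A_-$.
\item A site of $R_s\times\{1\}$ has four horizontal neighbors in $A_s$ by (b), and one vertical neighbor in $A_s$.
\end{itemize}
Finally, each site of $X$ has one vertical neighbor in $A_s$. With the three neighbors supplied by (c), this makes four out of eight. So $(A_+,A_-,X)$ is a trap.

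\subsection{A trap in the periodic slab $S_{4,2}$}

There is no middle level now, so we place the rods in a hyperplane of $\Z^4=\Z^3\times\Z$, between two layers of grey columns. The plus, minus and grey columns lie over the sets
\begin{align*}
U_+&=\big(W_+\times\{-2,\ldots,2\}\big)\cup\big(R_+\times\{0\}\big)\cup\big(V\times\{-4,-3,3,4\}\big)\ ,\\
U_-&=\big(W_-\times\{-2,\ldots,2\}\big)\cup\big(R_-\times\{0\}\big)\ ,\\
\Gamma&=V\times\{-2,-1,1,2\}\ .
\end{align*}
That is, we take
\[
A_+=(U_+\times K)\cup(\Gamma\times\{1\})\ ,\quad A_-=(U_-\times K)\cup(\Gamma\times\{0\})\ ,\quad X=[0]\times\{0\}\times K\ .
\]
Every point of $U_s$ has at least four neighbors in $U_s$; for $R_s\times\{0\}$ this is Lemma~\ref{lma: rods}(b). So $U_s\times K$ is stable by \eqref{eq: stable}. Degrees equal $10$, so $A_s$ will be stable if each $(x,y)\in\Gamma$ has at most two of its eight neighbors in $\Z^4$ outside $U_s\cup\Gamma$. We check this with Lemma~\ref{lma: rods}(a).
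\begin{itemize}
\item For $s=-$, there are $n_+(x)\leq1$ such neighbors in the first three directions and at most one in the fourth.
\item For $s=+$, there are $n_-(x)\leq2$ in the first three directions. In the fourth direction the only candidate is $(x,0)$, and this point lies in $U_+$ when $n_-(x)=2$.
\end{itemize}

For the plus sign, list level $1$ of $X$ and then level $0$, each in the order of Lemma~\ref{lma: rods}(c). Every site gets three neighbors from that lemma. A site on level $1$ has two more in $\Gamma\times\{1\}$, and a site on level $0$ has its vertical neighbor, which comes earlier and counts twice. In both cases this makes five out of ten. For the minus sign, start with level $0$. So $(A_+,A_-,X)$ is a trap, and Lemma~\ref{lma: lift} finishes the proof of Theorem~\ref{thm: nonfixation}.

\section{Proof of Theorem~\ref{thm: lattice}}\label{sec: lattice}

The lattice $\Z^d$ has no nonempty finite stable set. In place of \eqref{eq: seeds} we use the persistent plus sites,
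\[
Z=\{x\in\Z^d:\ \sigma_x(t)=+1\text{ for all }t\geq0\}\ .
\]
It was shown in \cite{DEKNS15} that freezing an independent set of sites of positive density at $+1$ forces consensus. The set $Z$ is not independent, and it depends on the entire future of the process. We will see that it has the same effect unless \eqref{eq: slow} holds.

We begin with the known fact that $\theta(\infty)>0$ (compare \cite{DL23}). Choose $T$ such that, with positive probability, $\sigma_0(t)=+1$ for all $t\geq T$. Set the initial spin at the origin to $+1$ and delete the rings of its clock in $[0,T]$. By monotonicity of the update rule, the modified process lies above the original one, so its spin at the origin is always $+1$ with positive probability. Its law is $\PP$ conditioned on an event of probability $pe^{-T}$. Hence $\theta(\infty)>0$.

Suppose now, for a contradiction, that $\theta(t)-\theta(\infty)=O(t^{-\alpha})$ for some $\alpha>d-1$. We verify the hypotheses of Lemma~\ref{lma: spanning}. Property (i) holds with $\rho=\theta(\infty)$. For (ii) we use Harris' theorem \cite{H77}, \cite[Section~II.2]{L85}: in an attractive spin system started from a product measure, increasing functions of the spins at finitely many sites and times are nonnegatively correlated. By right continuity, $\{x\in Z\}$ is the event that $\sigma_x(t)=+1$ at all rational times, so (ii) follows by taking limits.

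For (iii), let $t_r=r/(2de^2)$. Run the dynamics in $x+B_r$ with the same initial spins, clocks and coins, holding all spins outside at $+1$. Let $E_x^r$ be the event that in this process the spin at $x$ is $+1$ throughout $[0,t_r]$. These events have the required independence. The two processes can differ at $x$ by time $t_r$ only if clocks ring in succession, before that time, along a path of $r$ sites ending at $x$. This has probability at most $(2d\,t_r)^r/r!\leq e^{-r}$. Therefore
\[
\PP\big(E_x^r\,\triangle\,\{x\in Z\}\big)\leq e^{-r}+\theta(t_r)-\theta(\infty)\leq Cr^{-\alpha}\ .
\]

By Lemma~\ref{lma: spanning}, $Z$ spans $B_n$ with probability tending to one. By (ii), it contains the $2^d$ corners of $B_n$ with probability at least $\theta(\infty)^{2^d}$. When both events occur, we claim that almost surely all of $B_n$ fixates at $+1$. Indeed, let $Y$ be one of the finitely many subsets of $B_n$ that span it. From any configuration equal to $+1$ on $Y$, a sequence of allowed flips makes $B_n$ all plus. By the recurrence principle, on the event $\{Y\subset Z\}$ the box is almost surely all plus at some time. After that time none of its sites can be the first to flip, since the corners lie in $Z$ and every other site has at least $d+1$ neighbors in the box.

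Letting $n\to\infty$, we find that all sites of $\Z^d$ fixate at $+1$ with probability at least $\theta(\infty)^{2^d}$. This event is translation invariant, so it has probability one. That contradicts the hypothesis of the theorem and proves \eqref{eq: slow}.

Finally let $p=1/2$. By symmetry, the origin fixates at $+1$ with probability at most $1/2$. If this probability is zero, then almost surely every site flips infinitely often. Otherwise \eqref{eq: slow} holds, and the origin flips after time $t$ with probability at least $\theta(t)-\theta(\infty)$. This proves the last assertions of the theorem.

\end{document}
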